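\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\QMU}{\textit{qM$\mu$}}
\newcommand{\MAX}{\textit{Max}}
\newcommand{\MIN}{\textit{Min}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ES}{\mathcal{E}S}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Maxs}{{\overline{\sigma}}}
\newcommand{\Mins}{{\underline{\sigma}}}
\newcommand{\Den}[2]{\|#1\|_{#2}}
\newcommand{\Defs}{\mathrel{\hat{=}}}
\newcommand{\Name}[1]{{\rm #1} ---\quad}

\begin{document}
\title{A short proof of the game theorem for the
quantitative $\mu$-calculus \QMU}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the game theorem for \QMU}
\institute{}
\maketitle

\begin{abstract}
A formula of the quantitative $\mu$-calculus \QMU\ can be read
\emph{denotationally}, by nested fixed points, or \emph{operationally}, as a
game for two players and chance. McIver and Morgan proved that over a finite
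state space the game has a value, that this value is the denotation, and that
both players can achieve it without memory.

\medskip
We prove all three statements by one structural induction. At a fixed point we
discount the returns to that fixed point alone, take the strategies that the
inductive hypothesis supplies for its body, and let the discount vanish. The
same step serves for both players and for both kinds of fixed point. It needs
the Knaster--Tarski theorem and bounded convergence, and assumes no result
about games or Markov decision processes.
\end{abstract}

\section{Introduction}

Formulae of Kozen's $\mu$-calculus \cite{Kozen} get their meaning from least
and greatest fixed points. When these alternate, a formula is often easier to
understand through Stirling's game \cite{Stirling}, in which it is true just
when one of the players can force a win.

The \emph{quantitative} calculus \QMU\ \cite{HK,MM97,dAM} describes
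probabilistic systems, and its formulae take values in $[0,1]$. McIver and
Morgan \cite{MM} gave it a game too. They proved that, for finite state
spaces, the \emph{minimax} and the \emph{maximin} of the expected payoff both
equal the formula's denotation, and that memoriless strategies are optimal.
Our contribution is a simpler proof of that theorem, for arbitrary nesting of
fixed points and against opponents with unlimited memory.

\medskip
The difficulty is that a player can preserve the value of a least fixed point
at every move and still receive nothing, because the play never leaves the
loop. A small charge for each trip round the loop rules that out. We levy the
charge at the \emph{outermost} fixed point only, and treat an entire play of
its body, finite or infinite, as a single round. Inner fixed points are then
dealt with by the inductive hypothesis and need no further attention.

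Discounting is an old device, due in this setting to Shapley \cite{Shapley}
and Blackwell \cite{Blackwell}. It was connected with the $\mu$-calculus by
de Alfaro, Henzinger and Majumdar \cite{dAHM}, and with optimal strategies in
stochastic parity games by Gimbert and Zielonka \cite{GZ07,GZ10}. Cutting
plays into rounds is the idea behind Mio's proof \cite{Mio}.
Sec.~\ref{related} compares these works with ours.

\medskip
Secs.~\ref{lang}--\ref{game} recall the definitions from \cite{MM}, and
Sec.~\ref{example} shows the idea on an example. The whole proof is in
Sec.~\ref{proof}.

\medskip
Throughout, the state space $S$ is finite and $f.x$ is function application.
The \emph{expectations} $\ES$ are the functions $S\to[0,1]$, ordered
pointwise; a real number stands also for a constant function. We use two
standard theorems.
\begin{description}
\item[Knaster--Tarski \cite{Tarski}.] A monotone $f\colon\ES\to\ES$ has a
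least fixed point $\mu.f$, and $f.x\le x$ implies $\mu.f\le x$. Dually it has
a greatest fixed point $\nu.f$.
\item[Bounded convergence.] If $[0,1]$-valued random variables on one
probability space converge pointwise, then their expected values converge to
that of the limit.
\end{description}

\section{Probabilistic transitions and formulae}\label{lang}

A \emph{transition} $t$ gives, for each state $s$, non-negative numbers
$t.s.s'$ (for $s'\in S$) and $t.s.\$$ whose total is at most one. The first is
the probability of moving to $s'$. The second is the contribution to the
expected payoff made by halting instead. The formulae are
\[
 \phi ~\Defs~ X \mid \mathsf{A} \mid \{\mathsf{k}\}\phi
 \mid \phi'\sqcap\phi'' \mid \phi'\sqcup\phi''
 \mid \phi'\lhd\mathsf{G}\rhd\phi''
 \mid (\mu X\cdot\phi) \mid (\nu X\cdot\phi)~.
\]
A \emph{valuation} $\VV$ takes variables $X$ and constants $\mathsf{A}$ to
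expectations, symbols $\mathsf{k}$ to transitions, and symbols $\mathsf{G}$ to
predicates on $S$.%
\footnote{As in \cite{MM}, the modalities $\langle\mathsf{K}\rangle\phi$ and
$[\mathsf{K}]\phi$ over a finite non-empty set of transitions abbreviate a
$\sqcup$ and a $\sqcap$ of formulae $\{\mathsf{k}\}\phi$.}

\section{Denotational interpretation: fixed points}

The expectation $\Den{\phi}{\VV}$ is defined by
\[
\begin{array}{lcl}
 \Den{X}{\VV} &\Defs& \VV.X\\[2pt]
 \Den{\mathsf{A}}{\VV} &\Defs& \VV.\mathsf{A}\\[2pt]
 \Den{\{\mathsf{k}\}\phi}{\VV}.s &\Defs&
   \VV.\mathsf{k}.s.\$
   +\sum_{s'\in S}\VV.\mathsf{k}.s.s'\times\Den{\phi}{\VV}.s'\\[2pt]
 \Den{\phi'\sqcap\phi''}{\VV}.s &\Defs&
   \min(\Den{\phi'}{\VV}.s,~\Den{\phi''}{\VV}.s)\\[2pt]
 \Den{\phi'\sqcup\phi''}{\VV}.s &\Defs&
   \max(\Den{\phi'}{\VV}.s,~\Den{\phi''}{\VV}.s)\\[2pt]
 \Den{\phi'\lhd\mathsf{G}\rhd\phi''}{\VV}.s &\Defs&
   \Den{\phi'}{\VV}.s \text{ if } \VV.\mathsf{G}.s,
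   \text{ and } \Den{\phi''}{\VV}.s \text{ otherwise}\\[2pt]
 \Den{(\mu X\cdot\phi)}{\VV} &\Defs& \mu.f\\[2pt]
 \Den{(\nu X\cdot\phi)}{\VV} &\Defs& \nu.f~,
\end{array}
\]
where in the last two clauses $f.x\Defs\Den{\phi}{\VV[X\mapsto x]}$. Every
clause preserves monotonicity in the variables, so the fixed points exist.

\section{Operational interpretation: the game}\label{game}

The game for $\phi$ from state $s$ is played by \MAX\ and \MIN, starting at
the \emph{position} $(\phi,s)$. Its moves are as follows.
\begin{enumerate}
\item At $(\mathsf{A},s)$ play stops with payoff $\VV.\mathsf{A}.s$. At
$(X,s)$ it stops with payoff $\VV.X.s$. (The latter arises only for free
variables, which we allow for the sake of the induction.)
\item At $(\{\mathsf{k}\}\psi,s)$ play moves to $(\psi,s')$ with probability
$\VV.\mathsf{k}.s.s'$. With the remaining probability $q$ it stops, with
payoff $\VV.\mathsf{k}.s.\$/q$. (If $q=0$ there is no such move, and
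$\VV.\mathsf{k}.s.\$=0$.)
\item At $(\phi'\sqcup\phi'',s)$ player \MAX\ moves to $(\phi',s)$ or to
$(\phi'',s)$. For $\sqcap$ the choice is \MIN's, and for
$\lhd\mathsf{G}\rhd$ it is made by $\VV.\mathsf{G}.s$.
\item At $((\mu X\cdot\psi),s)$ or $((\nu X\cdot\psi),s)$ a fresh
\emph{colour} $\mathsf{C}$ is bound to $\psi[X\mapsto\mathsf{C}]$, and play
moves to $(\mathsf{C},s)$.
\item At $(\mathsf{C},s)$ play moves to the formula bound to $\mathsf{C}$, in
the same state.
\end{enumerate}

A \emph{path} is a complete play, taken up to renaming of colours. A colour
$\mathsf{C}$ \emph{recurs} on it if infinitely many positions have the form
$(\mathsf{C},s)$. On an infinite path exactly one colour recurs, as we confirm
in Sec.~\ref{rounds}.

\begin{definition}\Name{Path value}
On a finite path, $\Val$ is the final payoff. On an infinite path it is $0$ if
the recurring colour was created by a $\mu$, and $1$ if by a $\nu$.
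\end{definition}

A \emph{strategy} makes a player's choices as a function of the whole play so
far. It is \emph{memoriless} if each choice depends only on the current state
and on which occurrence of $\sqcup$ or $\sqcap$ in $\phi$ is being resolved.%
\footnote{So a position remembers the node of $\phi$'s syntax tree it comes
from. The sequence of formulae played determines that node anyway, except
after a choice between two identical operands; and there our construction can
use the same strategies in both.}
A memoriless strategy is thus a tuple of predicates on $S$, and for each
$\phi$ there are only finitely many.

Strategies $\Maxs$ for \MAX\ and $\Mins$ for \MIN, with an initial state $s$,
give the usual probability measure on paths: the \emph{cone} of paths
extending a finite prefix has as its probability the product of the
probabilities of the prefix's moves. We write $\Ex^{\Maxs,\Mins}_s$ for
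expected value under that measure.%
\footnote{$\Val$ is measurable. There are countably many finite prefixes,
hence countably many finite paths and countably many places at which a colour
is created. The paths on which a given colour is visited at least $n$ times
form a union of cones, and it recurs on the intersection of those sets.}

\begin{definition}\Name{Securing an expectation}
Let $P$ be a measurable $[0,1]$-valued function on paths, and let $x\in\ES$.
Strategy $\Maxs$ \emph{secures $x$ for $P$} if
$\Ex^{\Maxs,\Mins}_s P\ge x.s$ for all $s$ and all $\Mins$. Strategy $\Mins$
\emph{secures $x$ for $P$} if $\Ex^{\Maxs,\Mins}_s P\le x.s$ for all $s$ and
all $\Maxs$. When $P$ is not mentioned, it is $\Val$.
\end{definition}

\section{Worked example: breaking a tie}\label{example}

Take a single state and the formula $(\mu X\cdot\mathsf{A}\sqcup X)$, with
$\mathsf{A}$ worth $1/2$. Its denotation is the least solution of
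$x=\max(1/2,x)$, which is $1/2$.

It is tempting to give $X$ that value and to play optimally in the body
$\mathsf{A}\sqcup X$. But then the two operands are tied, so that choosing $X$
is optimal in the body; and choosing $X$ for ever pays zero.

Instead take $0<\lambda<1$ and solve $x=\lambda\max(1/2,x)$, which gives
$x=\lambda/2$. With this value for $X$ the only optimal choice in the body is
$\mathsf{A}$, and that is the right choice in the whole game. We now show that
this recipe, for suitable $\lambda$, works for every formula.

\section{Proof of equivalence}\label{proof}

We first approximate a fixed point by discounted ones, then show that a
discounted fixed point can be secured, and finally carry out the induction.
The letter $\eta$ stands for $\mu$ or $\nu$, and we put $c\Defs0$ for $\mu$
and $c\Defs1$ for $\nu$.

\subsection{Discounting in the denotational interpretation}

\begin{lemma}\label{limit}\Name{Discounted fixed points converge}
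Let $f\colon\ES\to\ES$ be monotone and continuous. There are expectations
$x_\lambda$, for $0<\lambda<1$, such that
\begin{equation}\label{disc}
 x_\lambda ~=~ (1-\lambda)\,c+\lambda\,f.x_\lambda
\end{equation}
and $x_\lambda\to\eta.f$ as $\lambda\uparrow1$.
\end{lemma}

\begin{proof}
For $\mu$, let $x_\lambda$ be the least fixed point of the scaled function
$\lambda f$, for $0<\lambda\le1$. If $\lambda\le\kappa\le1$ then
$\lambda f.x_\kappa\le\kappa f.x_\kappa=x_\kappa$, and so
$x_\lambda\le x_\kappa$. As $\lambda\uparrow1$, therefore, $x_\lambda$
increases to some $x\le x_1=\mu.f$. Taking limits in (\ref{disc}) gives
$x=f.x$, whence $x=\mu.f$.

For $\nu$, apply that to $g.y\Defs1-f.(1-y)$, whose least fixed point is
$1-\nu.f$, and subtract the resulting expectations from one. \qed
\end{proof}

\subsection{Discounting in the operational interpretation}\label{rounds}

Fix $\phi=(\eta X\cdot\psi)$ and $\VV$, and let
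$f.x\Defs\Den{\psi}{\VV[X\mapsto x]}$. The game for $\psi$ under
$\VV[X\mapsto x]$ is the \emph{body game}, and we write $B_x$ for its path
value. Its paths and their probabilities do not depend on $x$. Only $B_x$
does, and only on the paths that stop at some $(X,s')$, where it is $x.s'$.

The first move of the game for $\phi$ creates a colour $\mathsf{C}$. Cut the
rest of the path after each position of the form $(\mathsf{C},s')$, and call
the pieces \emph{rounds}. With $\mathsf{C}$ read as $X$, each round is a path
of the body game. If it stops at $(X,s')$ then another round starts from $s'$;
otherwise it is the last round, and may be infinite. Let
$N\in\{1,2,\ldots,\infty\}$ be the number of rounds. We need two observations.

\begin{enumerate}
\item[(a)] \emph{If $N=\infty$ then $\Val=c$. Otherwise $\Val$ is $B_x$ of the
last round, for any $x$.}

Indeed $\psi[X\mapsto\mathsf{C}]$ contains no colour but $\mathsf{C}$, so every
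other colour is confined to the round that created it. If $N=\infty$, all
rounds are finite and only $\mathsf{C}$ recurs. If $N<\infty$, the path has
the same ending and the same recurring colours as its last round.%
\footnote{By induction on formulae, this also shows that exactly one colour
recurs on any infinite path.}

\item[(b)] \emph{Fix both strategies. The first round is distributed as a play
of the body game. Given a first round $h$ that stops at $(X,s')$, the
remaining rounds are distributed as those of a play of $\phi$ from $s'$. A
player whose strategy is memoriless follows that same strategy in both plays.}

In the first play the strategies are the given ones restricted to the first
round; in the second they are the given ones with $h$ inserted into the
history. The distributions agree on cones, by the product formula. Neither
operation alters a memoriless strategy, since $\phi$ and $\psi$ have the same
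occurrences of $\sqcup$ and $\sqcap$.
\end{enumerate}

For $0<\lambda<1$ define the \emph{discounted value} of a path to be
\[
 D_\lambda ~\Defs~ (1-\lambda^N)\,c+\lambda^N\,\Val~,
 \qquad\text{where } \lambda^\infty\Defs0~.
\]
If $N<\infty$ then $\lambda^N\to1$ as $\lambda\uparrow1$, and if $N=\infty$
then $D_\lambda=c=\Val$ by (a). Hence
\begin{equation}\label{pointwise}
 D_\lambda\to\Val \quad\text{on every path, as } \lambda\uparrow1~.
\end{equation}

\begin{lemma}\label{secure}\Name{Discounted fixed points can be secured}
Let $0<\lambda<1$ and $x=(1-\lambda)c+\lambda f.x$. If a memoriless strategy,
of either player, secures $f.x$ for $B_x$ in the body game, then it secures
$x$ for $D_\lambda$ in the game for $\phi$.
\end{lemma}

\begin{proof}
Suppose the strategy is \MAX's, say $\Maxs$. Let $d\in[0,1]$ be least such that
\begin{equation}\label{short}
 \Ex^{\Maxs,\Mins}_s D_\lambda ~\ge~ x.s-d
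 \qquad\text{for all $s$ and $\Mins$.}
\end{equation}
We show that $d=0$.

By (a) we have $D_\lambda=(1-\lambda)c+\lambda R$, where $R$ is $B_x$ of the
first round if that round is the only one, and is $D_\lambda$ of the remaining
rounds otherwise. In the second case the first round is one of countably many
finite $h$, stopping at some $(X,s')$. By (b) and (\ref{short}), the
conditional expected value of $R$ given $h$ is then at least $x.s'-d$, which
is $B_x.h-d$. So for any $s$ and $\Mins$ we have
\[
\begin{array}{cl@{\qquad}l}
  & \Ex^{\Maxs,\Mins}_s D_\lambda\\[4pt]
= & (1-\lambda)c+\lambda\,\Ex^{\Maxs,\Mins}_s R\\[4pt]
\ge & (1-\lambda)c
      +\lambda\,\bigl(\Ex^{\Maxs,\Mins}_s (B_x\text{ of the first round})-d\bigr)
    & \text{\small just shown}\\[4pt]
\ge & (1-\lambda)c+\lambda\,(f.x.s-d)
    & \text{\small (b); $\Maxs$ secures $f.x$}\\[4pt]
= & x.s-\lambda d~.
    & \text{\small equation for $x$}
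\end{array}
\]
Since $d$ was least we have $d\le\lambda d$, and so $d=0$.

For \MIN\ the argument is the same, with the inequalities on expected values
reversed and with $+d$ in place of $-d$. \qed
\end{proof}

\subsection{The induction}

\begin{lemma}\label{main}\Name{Both players secure the denotation}
For every formula $\phi$ and valuation $\VV$, each player has a memoriless
strategy that secures $\Den{\phi}{\VV}$.
\end{lemma}

\begin{proof}
We use structural induction on $\phi$, for all $\VV$ at once.

\paragraph{Case $\phi$ is $X$ or $\mathsf{A}$} ---\quad
Play stops immediately, with payoff $\Den{\phi}{\VV}.s$.

\paragraph{Case $\phi$ is $\{\mathsf{k}\}\psi$} ---\quad
Each player keeps his strategy for $\psi$. Halting at once contributes
$\VV.\mathsf{k}.s.\$$ to the expected payoff. After a move to $s'$, what
remains is the game for $\psi$ from $s'$, in which he secures
$\Den{\psi}{\VV}.s'$. The weighted sum is $\Den{\phi}{\VV}.s$.

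\paragraph{Case $\phi$ is $\phi'\sqcup\phi''$, $\phi'\sqcap\phi''$ or
$\phi'\lhd\mathsf{G}\rhd\phi''$} ---\quad
Each player keeps his strategies for $\phi'$ and $\phi''$, and so secures the
denotation of whichever operand is entered. If the first choice is his, he
takes an operand whose denotation at $s$ equals $\Den{\phi}{\VV}.s$; a
conditional does that by definition. If the choice is his opponent's, both
operands are at least as good for him as $\Den{\phi}{\VV}.s$.

\paragraph{Case $\phi$ is $(\eta X\cdot\psi)$} ---\quad
Take $f$ and $B_x$ as in Sec.~\ref{rounds}. The inductive hypothesis gives
each player, for every $x$, a memoriless strategy securing $f.x$ for $B_x$.

First, $f$ is continuous. For suppose $x\le y+\varepsilon$ with
$\varepsilon\ge0$, so that $B_x\le B_y+\varepsilon$. Playing \MAX's strategy
for $x$ against \MIN's for $y$ gives
\begin{equation}\label{lip}
 f.x.s ~\le~ \Ex_s B_x ~\le~ \Ex_s B_y+\varepsilon ~\le~ f.y.s+\varepsilon~.
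\end{equation}
Thus Lem.~\ref{limit} provides solutions $x_\lambda$ of (\ref{disc}) that tend
to $\eta.f=\Den{\phi}{\VV}$.

Now take a sequence of $\lambda$'s increasing to one. For each of them, by the
inductive hypothesis at $x_\lambda$ and Lem.~\ref{secure}, player \MAX\ has a
memoriless strategy securing $x_\lambda$ for $D_\lambda$. He has only finitely
many memoriless strategies, so a single $\Maxs$ does this for infinitely many
of the $\lambda$'s. Fix any $s$ and any $\Mins$. Taking limits along those
$\lambda$'s, by (\ref{pointwise}) and bounded convergence,
\[
 \Ex^{\Maxs,\Mins}_s\Val
 ~=~ \lim_\lambda\,\Ex^{\Maxs,\Mins}_s D_\lambda
 ~\ge~ \lim_\lambda\,x_\lambda.s
 ~=~ \Den{\phi}{\VV}.s~.
\]
For \MIN, exchange the players and reverse the inequality. \qed
\end{proof}

The theorem of McIver and Morgan follows at once.

\begin{theorem}\label{thm}\Name{The game's value is the denotation}
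Let $S$ be finite. For every formula $\phi$, valuation $\VV$ and state $s$,
\[
 \inf_{\Mins}\,\sup_{\Maxs}\,\Ex^{\Maxs,\Mins}_s\Val
 ~=~ \Den{\phi}{\VV}.s ~=~
 \sup_{\Maxs}\,\inf_{\Mins}\,\Ex^{\Maxs,\Mins}_s\Val~,
\]
where $\Maxs$ and $\Mins$ range over all strategies. Each player has one
memoriless strategy that secures this value from every initial state, against
every strategy of the other.
\end{theorem}

\begin{proof}
The two strategies of Lem.~\ref{main} give
$\inf\sup\le\Den{\phi}{\VV}.s\le\sup\inf$, and $\sup\inf\le\inf\sup$ always
holds. \qed
\end{proof}

\section{Conclusion}

The existence of the game's value, its agreement with the denotation, and the
sufficiency of memoriless strategies have all come from one inductive
hypothesis. Finiteness of $S$ mattered in two places. It made the pointwise
limit in Lem.~\ref{limit} uniform, so that (\ref{lip}) supplied the continuity
needed there; and it left only finitely many memoriless strategies in
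Lem.~\ref{main}.

\medskip
The proof applies also to the \emph{intermediate} fixed points
$\mathsf{fix}_c$ proposed in the conclusion of \cite{MM}, whose recurring
colours pay an arbitrary $c\in[0,1]$. The denotation suggested there is
$\lim_n f^n.c$, and its existence in the presence of choice is left open. It
need not exist. On three states the function
\[
 f.(x_1,x_2,x_3) ~\Defs~ \bigl(\max(x_2,\,(1+x_3)/2),~x_1,~0\bigr)
\]
is denoted by $\{\mathsf{k}\}X\sqcup\{\mathsf{l}\}X$, for the transitions
whose only non-zero entries are $k.1.2=k.2.1=1$ and $l.1.3=l.1.\$=1/2$. Its
iterates from $c=1/2$ alternate between $(3/4,1/2,0)$ and $(1/2,3/4,0)$.

If we take $\lim_{\lambda\uparrow1}x_\lambda$ as the denotation instead, then
it exists and Thm.~\ref{thm} continues to hold. In the inductive step,
(\ref{lip}) makes the right-hand side of (\ref{disc}) a contraction in the
maximum norm, so that $x_\lambda$ exists and is unique. Sec.~\ref{rounds} did
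not use $c\in\{0,1\}$. The last paragraph of the proof of Lem.~\ref{main} then
shows that both players secure any limit point of the $x_\lambda$ as
$\lambda\uparrow1$. Every limit point is therefore the game's value, and by
compactness the $x_\lambda$ converge to it.

\section{Related work}\label{related}

McIver and Morgan \cite{MM} introduce a third semantics, indexed by paths and
strategies, and prove it equal to the game by operations on trees. They then
obtain memoriless strategies by extending Everett's method \cite{Everett}.
That needs an analysis of ``almost-linear'' functions, and an induction over
sets of states to find an $x$ near $\mu.f$ with $x.s<f.x.s$ wherever $x.s>0$.
Our $x_\lambda=\lambda f.x_\lambda$ has that property by construction, and
Lem.~\ref{secure} takes the place of both the third semantics and the linear
analysis.

Mio \cite{Mio} proves the equality of the two interpretations for arbitrary,
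possibly infinite, systems. He adapts the unfolding method used by Fischer,
Gr\"adel and Kaiser \cite{FGK}, of which our induction with rounds is a form.
His theorem is more general than Thm.~\ref{thm} in its state spaces. It works
with transfinite approximants and $\varepsilon$-optimal strategies, however,
and does not give memoriless ones, which need not exist in his setting.

Memoriless optimal strategies for finite stochastic parity games were
established by Chatterjee, Jurdzi\'nski and Henzinger \cite{CJH} and by
Zielonka \cite{Zielonka}. The values of concurrent parity games were expressed
as nested fixed points by de Alfaro and Majumdar \cite{dAM}. One can assemble
Thm.~\ref{thm} from those two results and a translation of formulae into
graphs, but each of the two needs a substantial proof of its own.

\medskip
The closest ideas are in the work on discounting. The estimate
$d\le\lambda d$ is Shapley's contraction argument \cite{Shapley}, and the
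selection of one strategy as $\lambda\uparrow1$ goes back to Blackwell
\cite{Blackwell}. De Alfaro, Henzinger and Majumdar \cite{dAHM} introduced a
discounted $\mu$-calculus whose limit is the ordinary one, and
Lem.~\ref{limit} is a form of that convergence. Gimbert and Zielonka showed
that stochastic parity games are limits of games with several discounts and
inherit optimal strategies from them. They did so first for iterated limits
\cite{GZ07}, and then for simultaneous ones, using the fact that discounted
values are rational functions of the discount \cite{GZ10}.

Karelovi\'c and Zielonka \cite{KZ} describe the values of games with
real-valued priority payoffs, like those of $\mathsf{fix}_c$, by nested
``nearest'' fixed points of monotone non-expansive maps. Asadi, Chatterjee,
Ibsen-Jensen and Totzke \cite[App.~C.2]{ACIT} start from that theorem to
express the values as ordered limits of discounted ones.

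We claim none of those ingredients, only the proof assembled from them.
Because a whole play of the body counts as one discounted step, there is just
one discount to consider at a time. Because the limit is taken path by path
against a fixed opponent, nothing has to be known in advance about the
undiscounted game, not even that it has a value.

\end{document}
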